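\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\1}{\mathbf 1}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathtt i}
\newcommand{\cc}{{^\circ}}
\newcommand{\vep}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fe}{\mathfrak e}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\title{\bf Stochastic one-$\boldsymbol\delta$ motions of the two-dimensional delta-Bose gas: exact stability exponents and path-by-path uniqueness}
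\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Y.-T. Chen showed that the stochastic one-$\delta$ motions of the two-dimensional delta-Bose gas are weak solutions of an SDE, and these motions hit the critical singularity of its drift. We describe all solutions of the equation, adapted or not, that lie near such a motion and share its Brownian path. A perturbation of size $\rho$ of the relative motion has, at time $t$, a size between $\rho^{\exp(6L_t)+o(1)}$ and $\rho^{\exp(2L_t)+o(1)}$, where $L$ is the local time of contact. Both exponents are attained. In particular, from every initial condition, path-by-path uniqueness holds, and no other solution ever meets the motion. The proofs combine an a priori bound for non-adapted solutions with an averaging analysis of the linearized equation.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

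\section{Introduction}
This paper studies how the stochastic one-$\delta$ motions of the two-dimensional delta-Bose gas depend on their initial conditions when the noise is held fixed. The gas has the formal Hamiltonian
\[
-\frac12\sum_{j=1}^N\Delta_{z^j}-\sum_{1\le i<i'\le N}\Lambda_{(i',i)}\,\delta(z^{i'}-z^i),\qquad z^j\in\C .
\]
To the case of a single nonzero coupling constant, Chen \cite{C1} attaches a $\C^N$-valued diffusion, the {\bf stochastic one-$\boldsymbol\delta$ motion}. These diffusions are the building blocks for the general case in \cite{C2}. The main theorem of \cite{C1} gives their distributions, a recurrence property and an SDE. The SDE is obtained in the weak sense, with the Brownian motion built from the process. That part of the theorem, \cite[Theorem~1.1 (3$\cc$)]{C1}, is the one strengthened here.

\subsection{The SDE of the stochastic relative motion}
Fix $\beta\in(0,\infty)$. With $K_\nu$ the Macdonald function, put
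\[
h(r)=K_0(\sqrt{2\beta}\,r),\qquad g(r)=\sqrt{2\beta}\,r\,\frac{K_1}{K_0}(\sqrt{2\beta}\,r),\qquad
b(z)=\nabla\log h(|z|)=-\frac{g(|z|)}{\overline z},
\]
and $b(0)=0$. The one-$\delta$ motion for the pair $(i',i)$ satisfies
\begin{equation}\label{eq:N}
Z^j_t=z_0^j+\frac{\1_{j=i'}-\1_{j=i}}{\sqrt2}\int_0^t b\biggl(\frac{Z^{i'}_s-Z^i_s}{\sqrt2}\biggr)\d s+W^j_t,\qquad 1\le j\le N .
\end{equation}
All of the interaction is carried by the {\bf stochastic relative motion} $Z=(Z^{i'}-Z^i)/\sqrt2$. Write $\P_{z}$ for its law when $Z_0=z$, and $\{\F_t\}$ for its augmented natural filtration. We use the following known facts.
\begin{itemize}
\item[(F1)] $Z$ is a continuous Feller process. It has a transition density, symmetric in the space variables, with respect to the probability measure $\mu(\d z)=\frac{2\beta}{\pi}h(|z|)^2\d z$ \cite[Theorem~2.1]{C1}.
\item[(F2)] Under every $\P_z$, we have $\int_0^t|b(Z_s)|\d s<\infty$, and $W_t=Z_t-Z_0-\int_0^tb(Z_s)\d s$ is a planar $\{\F_t\}$-Brownian motion \cite[Proposition~4.2]{C1}.
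\item[(F3)] $|Z|$ is the diffusion ${\rm BES}(0,\beta{\downarrow})$ of Donati-Martin and Yor \cite{DY}. It hits $0$ at a finite time $T_0$ and reflects there instantaneously. As in \cite{C1}, its local time $L$ at $0$ is normalized by $\E_0\int_0^\infty\e^{-qt}\d L_t=1/\log(1+q/\beta)$.
\end{itemize}

\begin{defi}
Given the path $W$, a {\bf solution} on a compact interval $I$ is a continuous function $\zeta:I\to\C$ such that $\int_I|b(\zeta_u)|\d u<\infty$ and
\begin{equation}\label{eq:ODE}
\zeta_t-\zeta_s=\int_s^tb(\zeta_u)\d u+W_t-W_s,\qquad s,t\in I.
\end{equation}
\end{defi}

A solution may depend on the whole path $W$ in an arbitrary way.

\subsection{Earlier results on singular drifts}
Uniqueness in \eqref{eq:ODE} for almost every Brownian path is called {\bf path-by-path uniqueness}. Davie \cite{Davie} proved it for bounded drifts, and Anzeletti, L\^e and Ling \cite{ALL} proved it under the subcritical Krylov--R\"ockner condition. It does not follow from strong existence and pathwise uniqueness \cite{SW,Anz}. The present drift has size $1/(|z|\log|z|^{-1})$ near $0$. It lies in $L^p_{\rm loc}$ only for $p\le2$, and so it is critical.

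Results for critical drifts include \cite{BFGM,RZ} and the recent work of Luo and Zhao \cite{LZ}. Under a small form bound on the drift, \cite{LZ} constructs a flow of homeomorphisms whose inverses lie in $W^{1,p}_{\rm loc}$ for some $p$ above the dimension. Such inverses map null sets to null sets, so Corollary~\ref{cor} (2$\cc$) below shows that \eqref{eq:ODE} has no flow of this kind. For the planar point interaction itself, Chen \cite[Theorem~2.15]{CBES} proves strong well-posedness of the radial equation, and Clark and Mian \cite{CM} and Mian \cite{Mian} construct weak solutions of related time-dependent equations. We know of no earlier result on the distance between two solutions of \eqref{eq:ODE}.

The closest analogue that we know concerns reflected Brownian motions driven by the same noise. There, the logarithm of the distance between two nearby solutions changes at a rate measured by boundary local time \cite{BCJ,Burdzy}. In the present model, local time governs the \emph{iterated} logarithm of the distance.

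\subsection{Main results of this paper}
For $0\le s\le t$ and $\rho>0$, define
\begin{align*}
\Delta^+_{s,t}(\rho)&=\sup\{|\zeta_t-Z_t|;\ \zeta\mbox{ is a solution on $[s,t]$},\ |\zeta_s-Z_s|\le\rho\},\\
\Delta^-_{s,t}(\rho)&=\inf\{|\zeta_t-Z_t|;\ \zeta\mbox{ is a solution on $[s,t]$},\ |\zeta_s-Z_s|\ge\rho\}.
\end{align*}

\begin{thm}\label{thm:main}
For every $z^0\in\C$, including $z^0=0$, the following holds $\P_{z^0}$-a.s.

\noindent{\rm(1$\cc$)} For every $T<\infty$, uniformly in $0\le s\le t\le T$,
\[
\lim_{\rho\searrow0}\frac{\log\Delta^+_{s,t}(\rho)}{\log\rho}=\e^{2(L_t-L_s)},\qquad
\lim_{\rho\searrow0}\frac{\log\Delta^-_{s,t}(\rho)}{\log\rho}=\e^{6(L_t-L_s)}.
\]

\noindent{\rm(2$\cc$)} Any solution on any interval that equals $Z$ at one time equals $Z$ on the whole interval.
\end{thm}

Thus $\e^{2L_t}$ is the exact pointwise H\"older exponent of the solution map at $z^0$, and $\e^{-6L_t}$ is that of the backward solution map at $Z_t$.

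\begin{cor}\label{cor}
{\rm(1$\cc$)} For all $N\ge2$ and $z_0\in\C^N$, path-by-path uniqueness holds for \eqref{eq:N}. Almost surely, no other solution of \eqref{eq:N} with the same noise, from any initial condition, meets the one-$\delta$ motion.

\noindent{\rm(2$\cc$)} Fix $t>0$. For almost every $W$, there is a set $U\subset\C$ of full Lebesgue measure such that \eqref{eq:ODE} has exactly one solution $\Phi_\cdot(z)$ from each $z\in U$, and $\Phi_t$ maps
\[
E_t=\{z\in U;\ \Phi_s(z)=0\mbox{ for some }s<t\}
\]
onto a Lebesgue-null set. The expected Lebesgue measure of $E_t$ is positive.
\end{cor}

\begin{rmk}
The null set in Theorem~\ref{thm:main} depends on $z^0$. We do not prove that uniqueness holds for all starting points simultaneously, and so we leave open whether \eqref{eq:ODE} has a continuous flow. Our exceptional probabilities are powers of $1/\log\rho^{-1}$, which is too large for a union bound over a grid of mesh $\rho$.
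\end{rmk}

Let us indicate where the constants $2$ and $6$ come from. A perturbation of size about $\e^{-n}$ follows the linearization of the drift cut off at radius about $\e^{-n}$. The divergence of this drift has a part spread over all larger radii and a part located at the cutoff. Each part integrates along $Z$ to about $-4nL_t$, so the logarithm of the area changes by $-8nL_t$. The remaining shear rotates rapidly, and its average adds $2nL_t$ to the logarithm of the length of a typical vector. The two singular values therefore have logarithms close to $-2nL_t$ and $-6nL_t$. Since $n$ is the logarithm of the reciprocal of the current distance, this leads to $\d n=2n\,\d L$ and $\d n=6n\,\d L$.

Two standard ideas enter the proofs. Estimating occupation integrals uniformly over shifts, and then freezing the shift on short intervals, goes back to Davie \cite{Davie}. The correctors in Section~\ref{sec:lin} are an instance of the perturbed test function method \cite{PSV}. Condition (c) in Lemma~\ref{lem:geo} is an easy, time-ordered version of a question studied by Pemantle \cite{Pem}.

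\smallskip
\noindent{\bf Remainder of this paper.} Section~\ref{sec:apriori} bounds the drift along all solutions and proves existence. Section~\ref{sec:occ} contains the occupation estimates for $Z$. Section~\ref{sec:lin} compares perturbations with the linearized equation, and Section~\ref{sec:exp} computes the exponents and proves the main results.

\smallskip
\noindent{\bf Frequently used notation.} We identify $\C$ with $\mathbb R^2$ and write $\D(z,r)$ for a closed disc. A function of $|z|$ is also regarded as a function of $z$. Constants $C,c\in(0,\infty)$ may change from line to line and may depend on $\beta$, a time horizon $T$ and a bound $R$ for $|Z|$. Suprema over families of paths are universally measurable, and all probability spaces are complete. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For integers $n\ge1$, set
\[
r_n=\e^{-n},\qquad \chi_n(r)=\chi(r/r_n),\qquad g_n=\chi_ng,\qquad b_n=\chi_nb .
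\]

\noindent{\bf Frequently used properties of the Macdonald functions.} Bessel's equation and the asymptotic representations in \cite[p.136]{Leb} give
\begin{equation}\label{eq:g}
r\frac{\d g}{\d r}=g^2-2\beta r^2>0,\qquad |b(z)|\le C(1+|z|^{-1}),\qquad
h(r)\sim\frac1{g(r)}\sim\log\frac1r\quad(r\searrow0).
\end{equation}
The strict inequality holds because $K_1>K_0$.

\section{A priori bounds for non-adapted solutions}\label{sec:apriori}
This section controls the drift along all solutions at once. Only the Brownian motion $W$ is involved. For a compact interval $I$ and $\vep>0$, let $\mathcal Y_\vep(I)$ be the set of absolutely continuous $Y:I\to\C$ with $|\dot Y_t|\,|W_t-Y_t|\le\vep$ a.e. If $\zeta$ is a solution on $I$ with $g(\max_I|\zeta|)\le\vep$, then $W-\zeta\in\mathcal Y_\vep(I)$. Set
\[
G_\vep(I)=|I|^{-1/2}\sup_{Y\in\mathcal Y_\vep(I)}\int_I\frac{\d t}{|W_t-Y_t|}.
\]
This variable depends only on the increments of $W$ in $I$. By Brownian scaling, its law does not depend on $I$.

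\begin{prop}\label{prop:G}
For every $p\ge8$, there is $\vep_p>0$ such that $\E[G_{\vep_p}([0,1])^p]<\infty$.
\end{prop}

The {\bf excess} $\mathcal E$ of a rectifiable path is its length minus the distance between its endpoints. If a path is cut into pieces, its excess is the sum of the excesses of the pieces and the excess of the polygon through the endpoints and the cut points. The following lemma says that a nearly straight path in $\mathcal Y_\vep$ is rarely close to $W$.

For a large integer $M$, put $\delta=M^{-0.45}$, $t_j=j/M$ and $I_j=[t_j,t_{j+1}]$ for $0\le j<M$. Given $Y$, let $\Pi$ be the polygon through $Y_{t_0},\dots,Y_{t_M}$, and call $I_j$ {\bf near} if $\min_{I_j}|W-Y|\le\delta$.

\begin{lem}\label{lem:geo}
There are events $\Omega_M$, with $\P(\Omega_M^c)=O(M^{-q})$ for every $q$, on which every $Y\in\mathcal Y_{\delta^2}([0,1])$ with $\mathcal E(\Pi)\le\delta^2$ has at most $M^{1/4}$ near intervals.
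\end{lem}
\begin{proof}
Let $m=\lfloor M^{0.05}\rfloor$. Define $\Omega_M$ by requiring the following for all $j$.
\begin{itemize}
\item[(a)] $\osc_{I_j}W\le\delta$.
\item[(b)] At most $M^{1/4}$ indices $i\in[j,M]$ satisfy $|W_{t_i}-W_{t_j}|\le106m\delta$.
\item[(c)] There is no unit vector $e$ such that, during $[t_j,1]$, $W$ visits the discs $\D(W_{t_j}+100l\delta e,15\delta)$ in the order $l=1,\dots,m$.
\end{itemize}

\noindent{\bf Step 1.} We estimate $\P(\Omega_M^c)$. Gaussian tails handle (a). From any starting point, the expected number of $i\le M$ with $W_{t_i}$ in a given disc of radius $106m\delta$ is at most $CM^{0.2}\log M$. By the Markov property, this number has geometric tails on that scale, which handles (b).

For (c), enlarge the radii to $16\delta$ and restrict $e$ to a net of $O(m)$ directions. From any point of one disc, $W$ reaches distance $M$ from the next center before entering the next disc with probability at least $c/\log M$, by harmonicity of the logarithm. Travelling that far takes more than unit time, except with probability $C\e^{-cM^2}$. By the strong Markov property, (c) fails with probability at most $CMm(1-c/\log M)^{m-1}$.

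\smallskip
\noindent{\bf Step 2.} Work on $\Omega_M$. The length travelled by $Y$ while $|W-Y|\ge\delta$ is at most $\delta$. With (a), this gives $|W-Y|\le3\delta$ throughout each near interval. Let $j_0<j_1<\cdots$ be the near indices and $y_i=Y_{t_{j_i}}$. Then $|y_{i+1}-y_i|\le8\delta$.

Suppose that $|y_k-y_0|\ge100m\delta$ for some $k$. Take the first such $k$, so that $|y_k-y_0|\le1$, and let $e$ be the direction of $y_k-y_0$. For $i\le k$,
\[
|y_i-y_0|+|y_k-y_i|-|y_k-y_0|\le\mathcal E(\Pi)\le\delta^2 .
\]
Hence $y_i$ lies within $\delta$ of the line through $y_0$ and $y_k$. For $1\le l\le m$, the first $y_i$ with $(y_i-y_0)\cdot e\ge100l\delta$ is then within $9\delta$ of $y_0+100l\delta e$. Since $|W_{t_{j_i}}-y_i|\le3\delta$ for all $i$, this contradicts (c).

Therefore $|W_{t_{j_i}}-W_{t_{j_0}}|\le106m\delta$ for all $i$, and (b) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:G}]
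Choose $M$ so large that $M^{-1/8}+M\P(\Omega_M^c)^{1/(2p)}\le1/3$. Put
\[
K=3/\delta,\qquad\lambda=3KM^2/\delta^2,\qquad\vep=\min\{\delta^2,1/(2\lambda)\}.
\]
For $\eta>0$, define
\[
H^\eta(I)=\sup_{Y\in\mathcal Y_\vep(I)}\biggl\{\int_I\frac{\d t}{|W_t-Y_t|\vee\eta}-\lambda\mathcal E(Y)\biggr\}\in[0,|I|/\eta].
\]
We claim that $\|H^\eta([0,1])\|_p\le K$ for all $\eta>0$. This is clear for $\eta\ge1$, so it suffices to deduce the bound for $\eta$ from the bound for $\eta\sqrt M$.

The variables $H_j=H^\eta(I_j)$ are independent, and $\|H_j\|_p\le KM^{-1/2}$ by scaling. Let $H'\ge H''$ be the two largest of them. Since $(H')^p\le\sum_jH_j^p$ and $(H'')^{2p}\le\sum_{i\ne j}H_i^pH_j^p$, we have
\[
\|H'\|_p\le KM^{-3/8},\qquad\|H''\|_{2p}\le KM^{-3/8}.
\]
For $Y\in\mathcal Y_\vep([0,1])$, the decomposition of the excess gives
\[
\int_0^1\frac{\d t}{|W_t-Y_t|\vee\eta}-\lambda\mathcal E(Y)\le\frac1\delta+\sum_{I_j\text{ near}}H_j-\lambda\mathcal E(\Pi).
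\]
The sum is always at most $H'+MH''$. If $\Omega_M$ occurs and $\mathcal E(\Pi)\le\delta^2$, it is at most $M^{1/4}H'$ by Lemma~\ref{lem:geo}. Using $(y-a)_+\le y^2/a$ in the case $\mathcal E(\Pi)>\delta^2$, we get
\[
H^\eta([0,1])\le\frac1\delta+M^{1/4}H'+\frac{(MH'')^2}{\lambda\delta^2}+MH''\1_{\Omega_M^c}.
\]
The $L^p$-norm of the right-hand side is at most
\[
\frac K3+KM^{-1/8}+\frac K3+KM\P(\Omega_M^c)^{1/(2p)}\le K,
\]
which proves the claim.

By monotone convergence, $H=\lim_{\eta\searrow0}H^\eta([0,1])$ belongs to $L^p$, and every $Y\in\mathcal Y_\vep([0,1])$ satisfies
\[
\int_0^1\frac{\d t}{|W_t-Y_t|}\le H+\lambda\int_0^1|\dot Y_t|\d t<\infty .
\]
Since $\lambda|\dot Y|\le1/(2|W-Y|)$ a.e., we conclude that $G_\vep([0,1])\le2H$.
\end{proof}

\begin{lem}\label{lem:exist}
{\rm(1$\cc$)} If $\zeta$ is a solution on $I$, $|I|\le\ell^2\le1$ and $\min_I|\zeta|\le\ell$, then $\max_I|\zeta|\le C\ell+\osc_IW$.

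\noindent{\rm(2$\cc$)} Almost surely, for all $T$, $s\in[0,T]$ and $z\in\C$, there is a solution on $[0,T]$ with $\zeta_s=z$.
\end{lem}
\begin{proof}
(1$\cc$) holds because $|b|\le C/\ell$ outside $\D(0,\ell)$.

For (2$\cc$), let $\zeta^n$ solve \eqref{eq:ODE} with the bounded Lipschitz drift $b_n$ in place of $b$ and with $\zeta^n_s=z$. The argument for (1$\cc$) applies to $\zeta^n$, and it also shows that $\{\zeta^n\}$ is equicontinuous. Cover $[0,T]$ by dyadic intervals $I$ of a length $\ell^2$ so small that $g(C\ell+\osc_IW)\le\vep_8$ for each of them. On each $I$, either $|\zeta^n|>\ell$ or $W-\zeta^n\in\mathcal Y_{\vep_8}(I)$. Proposition~\ref{prop:G} then gives $K=\sup_n\int_0^T\d t/|\zeta^n_t|<\infty$.

By Fatou's lemma, any uniform subsequential limit $\zeta$ satisfies $\int_0^T\d t/|\zeta_t|\le K$. Moreover, $\int_0^T|b_n(\zeta^n_t)|\1\{|\zeta^n_t|\le r\}\d t\le Kg(r)$, which tends to $0$ with $r$. We can therefore pass to the limit in the equation.
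\end{proof}

\section{Occupation estimates near the singularity}\label{sec:occ}
This section gives three estimates on the time spent near $0$. From here until the proof of Theorem~\ref{thm:main}, we fix $T$ and work under the stationary law $\P_\mu$. With $r=|z|$, define
\[
\fa_n=\frac{\chi_ng^2}{r^2},\qquad\fc_n=\frac gr\,\frac{\d\chi_n}{\d r},\qquad\ft_n=\frac1{nr_n^2}\Bigl(1+\frac r{r_n}\Bigr)^{-5/2}.
\]
By \eqref{eq:g},
\begin{equation}\label{eq:div}
\operatorname{div}b_n=2\beta\chi_n-\fa_n-\fc_n,\qquad2\beta\chi_n\le\fa_n,\qquad\fc_n\le C\ft_n,\qquad\mu(\ft_n)\le Cn .
\end{equation}
Considering $r\le\sqrt{r_n}$ and $r>\sqrt{r_n}$ separately, we also have
\begin{equation}\label{eq:gbd}
g(r)\le Cn^{-1}(r/r_n)^{1/2},\qquad r_n\le r\le R .
\end{equation}

\begin{lem}\label{lem:small}
Fix $\gamma>0$. Almost surely, for all small $\ell>0$, every solution $\zeta$ on $[s,t]\subset[0,T]$ with $|\zeta-Z|\le\ell|\log\ell|$ satisfies
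\begin{equation}\label{eq:small}
\int_s^t|b(\zeta_u)|\1\{|\zeta_u|\le\ell\}\d u\le|\log\ell|^{\gamma-1}\biggl(\ell+\frac1\ell\int_s^t\1\{|\zeta_u|\le\ell|\log\ell|^\gamma\}\d u\biggr).
\end{equation}
\end{lem}
\begin{proof}
Fix $p\ge8\vee(16/\gamma)$. Call a dyadic interval $I$ of length $4^{-m}$ that meets $[0,T]$ {\bf active} if $|Z|\le m^22^{-m}$ at its left endpoint. Since $\mu(\D(0,r))\le Cr^2\log^2r$ for small $r$, the expected number of active intervals is at most $Cm^6$. The increments of $W$ in $I$ are independent of whether $I$ is active. By Proposition~\ref{prop:G} and the Borel--Cantelli lemma, a.s.\ for large $m$, all active intervals satisfy
\[
G_{\vep_p}(I)+2^m\osc_IW\le m^{\gamma/2}.
\]

Choose $m$ with $\ell\le2^{-m}<2\ell$, and suppose that $|\zeta|\le\ell$ at some time in $I\cap[s,t]$. At that time $|Z|\le m2^{-m}$, so $I$ is active by Lemma~\ref{lem:exist} (1$\cc$) and L\'evy's modulus of continuity. Lemma~\ref{lem:exist} (1$\cc$) now gives $|\zeta|\le\ell|\log\ell|^\gamma$ on $I\cap[s,t]$, and hence $g(|\zeta|)\le C/m\le\vep_p$ there. Extending $W-\zeta$ to $I$ by constants yields an element of $\mathcal Y_{\vep_p}(I)$. Therefore
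\[
\int_{I\cap[s,t]}|b(\zeta_u)|\d u\le Cm^{\gamma/2-1}2^{-m}.
\]
The number of such $I$ is at most $2+4^m\int_s^t\1\{|\zeta_u|\le\ell|\log\ell|^\gamma\}\d u$, and \eqref{eq:small} follows.
\end{proof}

Take $\ell=2r_n$ in \eqref{eq:small} and use $\1\{r\le3n^\gamma r_n\}\le Cn^{1+5\gamma/2}r_n^2\,\ft_n$. For large $n$, we obtain
\begin{equation}\label{eq:core}
\int_s^t|b(\zeta_u)|\1\{|\zeta_u|\le2r_n\}\d u\le n^{4\gamma}r_n\quad\mbox{if $|\zeta-Z|\le r_n$ and }\int_s^t\ft_n(Z_u)\d u\le\log n .
\end{equation}

The next lemma says that, at scale $r_n$, the occupation measure of $Z$ is nearly a multiple of Lebesgue measure. Fix a Lipschitz probability density $\varphi$ supported in $\D(0,1)$, and write
\[
\nu^n_{s,t}(f)=\frac1{nr_n^2}\int_s^tf(Z_u/r_n)\d u .
\]

\begin{lem}\label{lem:flat}
Almost surely, for all large $n$, all $s<t\le T$ with $\int_s^t\ft_n(Z_u)\d u\le\log n$, and all Lipschitz $f$ supported in $\D(0,3)$,
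\[
\Bigl|\nu^n_{s,t}(f)-\nu^n_{s,t}(\varphi)\int f\Bigr|\le n^{-1/7}\Lip(f).
\]
\end{lem}
\begin{proof}
Consider the partition of unity by tent functions on the square grid of mesh $n^{-1/6}$. Let $\psi$ be one of the $O(n^{1/3})$ tents centered in $\D(0,3)$, and put $\psi_0=\psi-\varphi\int\psi$. The function $V=\pi^{-1}\log|\cdot|*\psi_0$ is $C^2$ and satisfies $\frac12\Delta V=\psi_0$. Since $\int\psi_0=0$, we have $|V|\le C$ and $|\nabla V(y)|\le C(1+|y|)^{-2}$. It\^o's formula gives
\[
n\,\nu^n_{s,t}(\psi_0)=O(1)-\frac1{r_n}\int_s^t\nabla V(Z_u/r_n)\cdot b(Z_u)\d u-(\M_t-\M_s),
\]
where $\M$ is a continuous martingale with $\d\langle\M\rangle\le Cn\,\ft_n(Z)\d u$.

The second term is $O(n^{1/4})$. For the times when $|Z_u|\le r_n$, this follows from \eqref{eq:core} with $\zeta=Z$. At the other times, \eqref{eq:gbd} bounds the integrand, including the factor $1/r_n$, by $C\ft_n(Z_u)$.

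By \eqref{eq:div} and the Borel--Cantelli lemma, $\int_0^T\ft_n(Z_u)\d u\le n^3$ for large $n$. Write $\M$ as a time-changed Brownian motion. The probability that a Brownian motion has an increment larger than $\sqrt n\log^2n$ over some subinterval of $[0,Cn^4]$ of length at most $Cn\log n$ decays faster than any power of $n$. Thus, a.s.\ for large $n$, we have $|\nu^n_{s,t}(\psi_0)|\le n^{-1/2}\log^3n$ for all the tents and all admissible $s,t$.

Finally, $f$ differs from its interpolant by tents by at most $Cn^{-1/6}\Lip(f)\1_{\D(0,4)}$, and $\nu^n_{s,t}(\1_{\D(0,4)})\le C\log n$. The total error is at most $Cn^{-1/6}\log^3n\cdot\Lip(f)$.
\end{proof}

\begin{lem}\label{lem:tanaka}
For $f=\fc_n$ or $f=\ft_n$, there are a function $u_f$ with $0\le u_f\le C$ and a constant $k_f$ such that
\[
u_f(Z_t)+\int_0^tf(Z_s)\d s-k_fL_t
\]
is a local martingale. Moreover, $k_{\fc_n}=4n+O(1)$ and $0\le k_{\ft_n}\le Cn$.
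\end{lem}
\begin{proof}
The generator of $|Z|$ is $\frac{\d}{\d\mathbf m}\frac{\d}{\d\mathbf s}$, with scale function $\mathbf s(r)=(I_0/K_0)(\sqrt{2\beta}\,r)$ and speed measure $\mathbf m(\d r)=2rh(r)^2\d r$. The total mass of $\mathbf m$ is $1/(2\beta)$. Let $\mathfrak l$ be the local time at $0$ given by the occupation formula with respect to $\mathbf m$; see \cite[Chapter~5]{IM}. It is a constant multiple of $L$. As $q\searrow0$, the expectation $\E_0\int_0^\infty\e^{-qt}\d\mathfrak l_t$ is asymptotic to $2\beta/q$, while the same expectation for $L$ is asymptotic to $\beta/q$ by (F3). Hence $\mathfrak l=2L$.

Put $u_f(r)=\int\mathbf s(r\wedge y)f(y)\mathbf m(\d y)$. The process $\mathbf s(|Z|)$ is a time-changed reflecting Brownian motion. The It\^o--Tanaka formula therefore gives the local martingale, with $k_f=2\mathbf m(f)$.

Since $\mathbf s(y)h(y)^2\le C(1+\log_+y^{-1})$, we have $u_f\le\int\mathbf sf\,\d\mathbf m\le C$. The bound on $k_{\ft_n}$ follows from \eqref{eq:div}. Lastly, $g(r)h(r)^2=\log r^{-1}+O(1)$ as $r\searrow0$, so $\mathbf m(\fc_n)=2\int gh^2\d\chi_n=2n+O(1)$.
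\end{proof}

\section{Perturbations and the linearized equation}\label{sec:lin}
This section shows that, on suitable short time intervals, every small perturbation of $Z$ follows a linear equation. We treat both directions of time together.

For $\sigma\in\{1,-1\}$, a {\bf $\boldsymbol\sigma$-perturbation} of $Z$ is an absolutely continuous function $D$ on an interval such that
\[
\dot D=\sigma[b(Z+D)-b(Z)]\quad\mbox{a.e.}
\]
Thus $D$ is a $1$-perturbation if and only if $Z+D$ is a solution. Put $\check Z_t=Z_{T-t}$. Then $D$ is a $(-1)$-perturbation of $Z$ if and only if $D_{T-\cdot}$ is a $1$-perturbation of $\check Z$. By (F1), $\check Z$ and $Z$ have the same law on $[0,T]$. Consequently, for either sign, $\sigma$-perturbations exist through every point, and \eqref{eq:small} and \eqref{eq:core} hold for $\zeta=Z+D$.

Fix $\sigma$ and $R$, and let $\tau^*=T\wedge\inf\{t;|Z_t|\ge R\}$. The large parameter $x$ runs through the sequence $\{\e^{\sqrt j}\}_{j\ge1}$. Along it, $\sum x^{-c}<\infty$ for every $c>0$, and consecutive ratios tend to $1$. Put
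\[
B=\sqrt{\log x},\qquad\eta=x^{-1/21}.
\]
For each $x$, we construct a {\bf scheme} as follows. Start with $\tau_0=0$ and $\rho_0=\e^{-x}$. Suppose that a stopping time $\tau_k$, a radius $\rho_k$ and a unit vector $e_k$ are given, the last two being $\F_{\tau_k}$-measurable. Define the integer $n_k$ by
\[
r_{n_k}\le x^{1/70}\rho_k<\e\,r_{n_k}.
\]
The scheme terminates at $k$ if $\tau_k=\tau^*$, or $k\ge x\log^2x$, or $n_k\notin[x/\log x,x\log x]$. The last case includes $\rho_k=0$. Otherwise, let $\tau_{k+1}$ be the minimum of $\tau^*$ and the first time at which the {\bf clock}
\[
\int_{\tau_k}^t(\fa_{n_k}+\ft_{n_k})(Z_u)\d u+n_k(L_t-L_{\tau_k})
\]
reaches $B$. On the {\bf block} $[\tau_k,\tau_{k+1}]$, let the matrix $J=J^k$ solve
\[
\dot J=\sigma\nabla b_{n_k}(Z)J,\qquad J_{\tau_k}={\rm Id}.
\]
The rule for choosing $\rho_{k+1}$ and $e_{k+1}$ is arbitrary in this section.

We write $A\lessapprox A'$ if, for every $\gamma>0$, a.s.\ $A\le x^\gamma A'$ for all large $x$, uniformly over blocks and over all times, perturbations and test functions involved. Also, set
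\[
d_k=\int_{\tau_k}^{\tau_{k+1}}\Bigl(\frac\sigma2\,\fc_{n_k}-\frac{1-\sigma}2\,\fa_{n_k}\Bigr)(Z_u)\d u .
\]

\begin{prop}\label{prop:lin}
{\rm(1$\cc$)} $\|J_t\|+\|J_t^{-1}\|\lessapprox1$ on every block.

\noindent{\rm(2$\cc$)} Every block splits into $\lessapprox\eta^{-2}$ intervals such that $\|J_t^{\pm1}-J_u^{\pm1}\|\lessapprox\eta$ whenever $t,u$ lie in the same interval and $|Z_t|,|Z_u|\le3r_{n_k}$.

\noindent{\rm(3$\cc$)} Almost surely, for large $x$ and all $k$ up to termination,
\[
\sum_{j<k}\ \max_{e\in\{1,\i,e_j\}}\bigl|\log|J^j_{\tau_{j+1}}e|+d_j\bigr|\le C(k\sqrt B+x^{2/3}).
\]
\end{prop}

\begin{prop}\label{prop:nonlin}
Almost surely, for large $x$, every $\sigma$-perturbation $D$ on an interval $[s,t]\subset[\tau_k,\tau_{k+1}]$ with $|D_s|\le\rho_k$ satisfies
\[
|D_t-J_tJ_s^{-1}D_s|\le x^{-1/1000}\rho_k .
\]
\end{prop}

\subsection{Averaging the shear}
\begin{proof}[Proof of Proposition~\ref{prop:lin}]
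{\bf Step 1.} Fix a block, write $n=n_k$, and let $v_t=J_te$ with $e\in\{1,\i,e_k\}$. Write $Z=r\e^{\i\theta}$, $v=|v|\e^{\i\phi}$ and $\psi=\theta-\phi$. In this proof, a prime denotes $r\,\d/\d r$.

With $q=g_n-g_n'/2$, the complex derivatives of $b_n$ are $\partial b_n=\frac12\operatorname{div}b_n$ and $\bar\partial b_n=q\e^{2\i\theta}/r^2$. Hence
\begin{equation}\label{eq:logv}
\frac{\d}{\d t}\log v=\sigma\Bigl(\beta\chi_n-\frac{\fa_n+\fc_n}2+\frac q{r^2}\e^{2\i\psi}\Bigr),\qquad\dot\phi=\sigma\frac q{r^2}\sin2\psi .
\end{equation}
Define the corrector
\[
F=\sigma w\,\e^{2\i\psi}-\frac{g_n^2}{16}\,\e^{4\i\psi},\qquad w(r)=\frac1{r^2}\int_0^ryg_n(y)\d y .
\]
It is smooth in $(Z,\phi)$ and vanishes for $r\le r_n$. Since $w'+2w=g_n$, we have $w''-4w=-2q$. Away from $0$, the generator of $Z$ is $\frac1{2r^2}((r\partial_r)^2+\partial_\theta^2)-\frac g{r^2}r\partial_r$. Using $-2\i\e^{2\i\psi}\sin2\psi=1-\e^{4\i\psi}$, we find that the It\^o drift of $\sigma w\e^{2\i\psi}$ is
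\begin{equation}\label{eq:first}
-\sigma\frac{q+gw'}{r^2}\,\e^{2\i\psi}+\frac{wq}{r^2}\,(1-\e^{4\i\psi}).
\end{equation}

For $r_n\le r\le R$, put $\omega=g^2+gr_n^2/r^2$. By \eqref{eq:g}, $g$ is increasing, $g_n'$ and $g_n''$ are $O(\omega)$, and $w'=r^{-2}\int_0^ryg_n'(y)\d y=O(\omega)$. It follows that $g_n$, $q$ and $2w$ all equal $g+O(\omega)$, and that the drift of $-\frac1{16}g_n^2\e^{4\i\psi}$ is
\begin{equation}\label{eq:second}
\frac{g^2}{2r^2}\,\e^{4\i\psi}+O\Bigl(\frac{g\omega}{r^2}\Bigr).
\end{equation}
By \eqref{eq:gbd}, on this range, both $g\omega/r^2$ and $\beta\chi_n$ are bounded by a constant times
\[
\fe_n=g^3r^{-2}\1\{r\ge r_n\}+\ft_n/n .
\]
When we add \eqref{eq:logv}, \eqref{eq:first} and \eqref{eq:second}, the terms in $\e^{2\i\psi}$ and $\e^{4\i\psi}$ cancel up to $O(\fe_n)$. Therefore
\begin{equation}\label{eq:key}
\d(\log v+F)=\Bigl(\frac{1-\sigma}2\,\fa_n-\frac\sigma2\,\fc_n+O(\fe_n)\Bigr)\d t+\d\M,
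\end{equation}
where $\M$ is a complex martingale starting from $0$ at $\tau_k$. Here $|F|\le Cg(r)$. The drift in \eqref{eq:key} and the rates of the quadratic variations of the real and imaginary parts of $\M$ are at most $C(\fa_n+\ft_n)$.

\smallskip
\noindent{\bf Step 2.} We prove (1$\cc$) and (2$\cc$). Split each block at the times when the clock is a multiple of $\eta^2$. By the exponential martingale inequality, $\sup|\M|\le B^{7/4}$ on a given block, and $\osc\M\le\eta\log x$ on a given piece, except with probability $C\exp(-c\log^{5/4}x)$. There are polynomially many blocks and pieces, so a.s.\ these bounds all hold for large $x$.

Then \eqref{eq:key} gives $|\log|v||\le CB^{7/4}=o(\log x)$, and \eqref{eq:div} gives $|\log\det J|\le CB$. Since $\|J^{-1}\|=\|J\|/\det J$, (1$\cc$) follows. When $|Z|\le3r_n$, we have $|F|\le C/n$. Over such times in one piece, $\log v$ therefore oscillates by $\lessapprox\eta$. Together with (1$\cc$), this proves (2$\cc$).

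\smallskip
\noindent{\bf Step 3.} We prove (3$\cc$) by summing the three error terms in \eqref{eq:key} over blocks. The corrector contributes $O(k)$.

The term $\ft_n/n$ in $\fe_n$ contributes at most $B\log^3x+1$ in total. By stationarity, the other term contributes an amount whose mean is at most
\[
C\int_{\e^{-x\log x}}^Rg^3h^2\,\frac{\d r}r\le C\log x .
\]
Hence the total contribution of $\fe_n$ is at most $x^{1/2}$ for large $x$, a.s.

Finally, given $\F_{\tau_j}$, the variable $\max_e|\M_{\tau_{j+1}}|$ has second moment at most $CB$, and so mean at most $C\sqrt B$. By Doob's inequality, the partial sums of the centered variables stay below $x^{2/3}$ except with probability $O(x^{-1/4})$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{The nonlinear remainder}
\begin{proof}[Proof of Proposition~\ref{prop:nonlin}]
Write $n=n_k$ and $\zeta=Z+D$. It is enough to prove that
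\begin{equation}\label{eq:goal}
|J_t^{-1}D_t-J_s^{-1}D_s|\lessapprox x^{-1/63}r_n\qquad\mbox{if }|D|\le x^{-1/100}r_n\mbox{ on }[s,t].
\end{equation}
Indeed, \eqref{eq:goal} and Proposition~\ref{prop:lin} (1$\cc$) give $|D|\lessapprox\rho_k\le\e x^{-1/70}r_n$ up to the first time when $|D|=x^{-1/100}r_n$, so that time does not occur. Also, $x^{-1/63}r_n\le x^{-1/630}\rho_k$.

Variation of constants gives
\begin{equation}\label{eq:voc}
J_t^{-1}D_t-J_s^{-1}D_s=\sigma\int_s^tJ_u^{-1}\bigl[E_u+(b-b_n)(\zeta_u)-(b-b_n)(Z_u)\bigr]\d u,
\end{equation}
where $E=b_n(Z+D)-b_n(Z)-\nabla b_n(Z)D$. We have $|\nabla^2b_n|\le Cg(r\vee r_n)/(r\vee r_n)^3$ on bounded sets. By \eqref{eq:gbd}, $|E|\le C|D|^2\ft_n(Z)/r_n$, and hence $\int_s^t|E_u|\d u\le CBx^{-1/50}r_n$. It remains to show that
\begin{equation}\label{eq:goal2}
\Bigl|\int_s^tJ_u^{-1}(b-b_n)(\zeta_u)\d u\Bigr|\lessapprox x^{-1/63}r_n .
\end{equation}
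The case $D=0$ of \eqref{eq:goal2} then handles the last term of \eqref{eq:voc}.

\smallskip
\noindent{\bf Step 1.} Let $f$ be Lipschitz and supported in $\D(0,2)$, and let $Q=J^{-1}$ or $Q={\rm Id}$. We claim that
\begin{equation}\label{eq:freeze}
\Bigl|\frac1{nr_n^2}\int_s^tQ_uf(\zeta_u/r_n)\d u\Bigr|\lessapprox\Bigl|\int f\Bigr|+\eta\Lip(f).
\end{equation}
By \eqref{eq:core} and \eqref{eq:voc}, $J^{-1}D$ has total variation $\lessapprox r_n$. Refine the partition from Proposition~\ref{prop:lin} (2$\cc$) so that $J^{-1}D$ oscillates by at most $\eta r_n$ on each piece. There are still $\lessapprox\eta^{-2}$ pieces. On each piece, $Q$ and $D/r_n$ oscillate by $\lessapprox\eta$ over the times when $|Z|\le3r_n$, and only these times contribute to \eqref{eq:freeze}.

On each piece $P$, replace $Q$ and $D/r_n$ by their values $Q_P$ and $y_P$ at one such time. Since $\nu^n_{s,t}(\1_{\D(0,3)})\le CB$, the total error is $\lessapprox\eta\Lip(f)$. What remains is $\sum_PQ_P\,\nu^n_P(f(\cdot+y_P))$. By Lemma~\ref{lem:flat}, this differs from $\sum_PQ_P\,\nu^n_P(\varphi)\int f$ by $\lessapprox\eta^{-2}x^{-1/7}\Lip(f)=\eta\Lip(f)$. As $\sum_P\nu^n_P(\varphi)\le CB$, the claim follows.

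\smallskip
\noindent{\bf Step 2.} Put $\alpha=x^{-1/63}$, so that $\eta=\alpha^3$, and decompose
\[
(b-b_n)(z)=\frac1{nr_n}f\Bigl(\frac z{r_n}\Bigr)+\Bigl(1-\chi\Bigl(\frac{|z|}{\alpha r_n}\Bigr)\Bigr)b(z).
\]
The function $f$ defined in this way is odd and supported in $\D(0,2)$, and $\Lip(f)\le C\alpha^{-2}$. By \eqref{eq:freeze}, the first term contributes $\lessapprox\eta\alpha^{-2}r_n=\alpha r_n$ to \eqref{eq:goal2}.

The second term is bounded by $|b(z)|\1\{|z|\le\ell\}$ with $\ell=2\alpha r_n$. Let $\gamma>0$ be small and $\alpha'=2\alpha|\log\ell|^\gamma$. Apply \eqref{eq:freeze} with $Q={\rm Id}$ to a bump function that equals $1$ on $\D(0,\alpha')$ and vanishes outside $\D(0,2\alpha')$. This gives
\[
\int_s^t\1\{|\zeta_u|\le\ell|\log\ell|^\gamma\}\d u\lessapprox nr_n^2\bigl((\alpha')^2+\eta/\alpha'\bigr)\lessapprox x^{2\gamma}nr_n^2\alpha^2 .
\]
By \eqref{eq:small}, the second term contributes $\lessapprox x^{3\gamma}\alpha r_n$. Since $\gamma$ is arbitrary, \eqref{eq:goal2} holds.
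\end{proof}

\section{Exact stability exponents}\label{sec:exp}
We now sum the estimates of Section~\ref{sec:lin} over the blocks. Put $\kappa=4\sigma-2$, so that $\kappa=2$ for $\sigma=1$ and $\kappa=-6$ for $\sigma=-1$.

\begin{prop}\label{prop:exp}
$\P_\mu$-a.s., as $\rho\searrow0$, uniformly in $0\le s\le t\le T$,
\[
\sup\{|D_t|;\ D\mbox{ is a $\sigma$-perturbation on $[s,t]$},\ |D_s|\le\rho\}=\rho^{\exp\{\kappa(L_t-L_s)\}+o(1)}.
\]
\end{prop}
\begin{proof}
We use two schemes.
\begin{itemize}
\item Scheme I: $\rho_{k+1}=2\|J^k_{\tau_{k+1}}\|\rho_k$ and $e_k=1$.
\item Scheme II: start from $D_0=\e^{-x}$, continue $D$ over each block as a $\sigma$-perturbation, and put $\rho_k=|D_{\tau_k}|$ and $e_k=D_{\tau_k}/\rho_k$.
\end{itemize}
In Scheme II, a continuation exists a.s., and the equation on the block involves only $Z$ up to $\tau_{k+1}$. By the measurable section theorem \cite[III.44]{DM}, the continuation can be chosen $\F_{\tau_{k+1}}$-measurable.

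Steps 1 and 2 apply to both schemes. All statements hold a.s.\ for large $x$ and for all $k$ up to termination. Write $n(t)=n_k$ on $[\tau_k,\tau_{k+1})$, and let $\fa,\fc,\ft$ stand for $\fa_{n(t)}(Z_t)$, $\fc_{n(t)}(Z_t)$, $\ft_{n(t)}(Z_t)$. Put $A_k=\int_0^{\tau_k}n(t)\d L_t$.

\smallskip
\noindent{\bf Step 1.} In Scheme I, $\rho_{k+1}/\rho_k$ is within a constant factor of $\max_{e\in\{1,\i\}}|J^k_{\tau_{k+1}}e|$. In Scheme II, it is within a factor $2$ of $|J^k_{\tau_{k+1}}e_k|$, by Propositions~\ref{prop:nonlin} and~\ref{prop:lin} (1$\cc$). Proposition~\ref{prop:lin} therefore gives $|n_{k+1}-n_k|\le1+\log x$ and
\begin{equation}\label{eq:nk}
n_k=x+\sum_{j<k}d_j+O(k\sqrt B+x^{2/3}).
\end{equation}

Next, apply Lemma~\ref{lem:tanaka} on each block. The increment of the local martingale over a block is a martingale difference bounded by $CB$. By Doob's inequality and the Borel--Cantelli lemma, the partial sums of these increments stay below $x^{2/3}$. Each block also contributes a boundary term of order $1$. Hence
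\begin{equation}\label{eq:ct}
\int_0^{\tau_k}\fc\,\d t=4A_k+O(k+x^{2/3}),\qquad\int_0^{\tau_k}\ft\,\d t\le C(A_k+k+x^{2/3}).
\end{equation}

To treat $\fa$, let $V_n$ be the function with $\nabla V_n=b_n$ and $V_n=\log h$ for $r\ge2r_n$. By It\^o's formula and \eqref{eq:div},
\[
\d V_n(Z)=\Bigl(\beta\chi_n+\frac{\fa_n-\fc_n}2\Bigr)\d t+b_n(Z)\cdot\d W .
\]
Sum this identity over the blocks. The martingale part has quadratic variation at most $CBx\log^2x$, so it stays below $x^{2/3}$ as before. On $\D(0,R)$, we have
\[
|V_n|\le C\log n,\qquad|V_n-V_{n'}|\le C\,\frac{1+|n-n'|}{n\wedge n'}.
\]
The boundary terms therefore telescope to $O(\log^4x)$, and
\begin{equation}\label{eq:a}
\int_0^{\tau_k}\fa\,\d t=\int_0^{\tau_k}\fc\,\d t+O(x^{2/3}).
\end{equation}

\noindent{\bf Step 2.} The clock reaches $B$ on every block except possibly the last. By \eqref{eq:ct} and \eqref{eq:a}, $(k-1)B\le C(A_k+k+x^{2/3})$. Since $B\to\infty$, this yields
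\begin{equation}\label{eq:count}
k\le C(A_k+x^{2/3})/B .
\end{equation}
Also by \eqref{eq:ct} and \eqref{eq:a}, $\sum_{j<k}d_j=\kappa A_k+O(k+x^{2/3})$. Insert this and \eqref{eq:count} into \eqref{eq:nk}, and recall that $\int n\,\d L$ increases by at most $B$ on a block. Up to and including termination, we get
\[
n(t)=x+\kappa\int_0^tn(u)\d L_u+O\Bigl(B^{-1/2}\int_0^tn(u)\d L_u+x^{2/3}\Bigr).
\]
Gr\"onwall's lemma first gives $n(t)\le2x\e^{7L_T}$, so the error term is $o(x)$. A second application gives, uniformly in $t$,
\begin{equation}\label{eq:nt}
n(t)=x\e^{\kappa L_t}+o(x).
\end{equation}
By \eqref{eq:nt} and \eqref{eq:count}, $n_k$ stays comparable to $x$ and $k=O(x)$. The scheme therefore terminates only at $\tau^*$. Letting $R$ range over the integers, we may assume that $\tau^*=T$.

\smallskip
\noindent{\bf Step 3.} Consider Scheme I. Let $s\in[\tau_k,\tau_{k+1}]$, and let $D$ be any $\sigma$-perturbation on $[s,t]$ with $|D_s|\le\rho_k/x$. By Proposition~\ref{prop:nonlin},
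\[
|D|\le2x^{-1/1000}\rho_k\le\rho_k\wedge\rho_{k+1}
\]
on the rest of this block. On a later block, $|D_{\tau_j}|\le\rho_j$ implies both $|D|\le x\rho_j$ on the block and $|D_{\tau_{j+1}}|\le\rho_{j+1}$. By induction and \eqref{eq:nt},
\[
|D_t|\le\exp\{-x\e^{\kappa L_t}+o(x)\}.
\]

In Scheme II, Propositions~\ref{prop:nonlin} and~\ref{prop:lin} (1$\cc$) give $\rho_k/x\le|D|\le x\rho_k$ on the $k$-th block. This scheme thus produces a $\sigma$-perturbation on $[0,T]$ such that, uniformly in $u$,
\[
|D_u|=\exp\{-x\e^{\kappa L_u}+o(x)\}.
\]

Now fix a small $\vep>0$. Given $\rho$ and $s$, choose $x$ in our sequence with
\[
x\e^{\kappa L_s}=(1\mp\vep+o(1))\log\rho^{-1}.
\]
With the upper sign, Scheme I bounds the supremum in the proposition from above by $\rho^{(1-2\vep)\exp\{\kappa(L_t-L_s)\}}$ for small $\rho$. With the lower sign, Scheme II bounds it from below by $\rho^{(1+2\vep)\exp\{\kappa(L_t-L_s)\}}$. Letting $\vep\searrow0$ completes the proof.
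\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Step 1.} We prove (1$\cc$) under $\P_\mu$. The limit for $\Delta^+$ is Proposition~\ref{prop:exp} with $\sigma=1$.

Since $L$ is a limit of normalized occupation times, the local time of $\check Z$ is $L_T-L_{T-t}$. Apply Proposition~\ref{prop:exp} with $\sigma=-1$ to $\check Z$. Uniformly in $s\le t\le T$, as $\rho'\searrow0$,
\[
\sup\{|\zeta_s-Z_s|;\ \zeta\mbox{ is a solution on $[s,t]$},\ |\zeta_t-Z_t|\le\rho'\}=(\rho')^{\exp\{-6(L_t-L_s)\}+o(1)}.
\]
For $\rho'=\rho^{(1+\vep)\exp\{6(L_t-L_s)\}}$ and small $\rho$, this supremum is less than $\rho$, so $\Delta^-_{s,t}(\rho)\ge\rho'$. With $1-\vep$ in place of $1+\vep$, it exceeds $\rho$, so $\Delta^-_{s,t}(\rho)\le\rho'$. This proves the limit for $\Delta^-$.

\smallskip
\noindent{\bf Step 2.} Assertion (1$\cc$) is a property of the path $Z$ that is preserved by time shifts. By the strong Markov property at $T_0$, it holds $\P_0$-a.s.

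Let $z^0\ne0$. By (F1) and the Markov property, (1$\cc$) holds $\P_{z^0}$-a.s.\ on $[a,\infty)$ for every rational $a>0$. Choose such an $a<T_0$. Then $L_a=0$, and $b$ is Lipschitz near $Z([0,a])$. Hence small perturbations change by at most a bounded factor on $[0,a]$, in either direction of time. By Lemma~\ref{lem:exist} (2$\cc$), every solution extends to all earlier and later times. The two limits therefore extend from $[a,T]$ to $[0,T]$.

\smallskip
\noindent{\bf Step 3.} Let $\zeta$ be a solution on $[s,t]$. If $\zeta_s=Z_s$, then $|\zeta_t-Z_t|\le\Delta^+_{s,t}(\rho)$ for every $\rho$, and this tends to $0$. If $\zeta_s\ne Z_s$, then $|\zeta_t-Z_t|\ge\Delta^-_{s,t}(\rho)>0$ for small $\rho$. This proves (2$\cc$).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1$\cc$) For any solution $(\zeta^j)$ of \eqref{eq:N}, the relative coordinate $(\zeta^{i'}-\zeta^i)/\sqrt2$ solves \eqref{eq:ODE} with $W=(W^{i'}-W^i)/\sqrt2$. The increments of $\zeta^{i'}+\zeta^i$ and of the other $\zeta^j$ are increments of the noise. The assertion follows from Theorem~\ref{thm:main} (2$\cc$).

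(2$\cc$) For each $z$, we have $L_t>0$ $\P_z$-a.s.\ on $\{T_0<t\}$. On that event, $\Delta^+_{0,t}(\rho)=o(\rho)$ by Theorem~\ref{thm:main} (1$\cc$). By Fubini's theorem, for almost every $W$, there is a set $U$ of full measure such that the solution from each $z\in U$ is unique and, for $z\in E_t$,
\[
|\Phi_t(z')-\Phi_t(z)|=o(|z'-z|)\quad\mbox{as $z'\to z$ in $U$.}
\]
By the Vitali covering lemma, $\Phi_t(E_t)$ is a null set. The expected measure of $E_t$ is $\int\P_z(T_0<t)\d z$, which is positive because $T_0$ has a strictly positive density for $z\ne0$ \cite[Lemma~2.2]{C1}.
\end{proof}

\end{document}
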